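\documentclass[reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}{Conjecture}
\newtheorem*{remark}{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\M}{\mathcal M}
\newcommand{\hh}{\mathbf h}
\newcommand{\xx}{\mathbf x}
\newcommand{\yy}{\mathbf y}

\begin{document}

\title{The smallest union-closed family generated by\\ a given number of $k$-sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The unions of the non-empty subfamilies of a family of sets form a union-closed family. Roberts conjectured in 1999 that, among all families of $N$ sets of size $k$, an initial segment of the max-lex order generates the fewest unions. Leck, Roberts and Simpson proved this for $k=2$, and conjectured that the same family is best when each union is given a weight which is a non-negative, non-decreasing function of its size. For larger $k$ only special ranges have been settled, by Ran\dj elovi\'c and by Jafari. We prove both conjectures for all $k$ and $N$. We deduce them from a sharp lower bound for the down-set generated by one side of a Bollob\'as set-pair system.
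\end{abstract}

\section{Introduction}
Throughout, sets are finite subsets of $\mathbb N=\{1,2,\dots\}$, families are finite, and a \emph{$k$-set} is a set of size $k$. We write $[n]=\{1,\dots,n\}$. For a family $\A$, let $\langle\A\rangle$ be the family of unions of non-empty subfamilies of $\A$. This is the smallest union-closed family containing $\A$, and we say that $\A$ \emph{generates} it.

How small can $\langle \A\rangle$ be if $\A$ consists of $N$ distinct $k$-sets? When $N=\binom tk$, the obvious candidate is the family of all $k$-subsets of $[t]$. To interpolate between these values, define the \emph{max-lex order} on $k$-sets by putting $A$ before $B$ if
\[
\max A<\max B,\quad\text{or}\quad \max A=\max B\ \text{ and }\ \min(A\triangle B)\in A.
\]
Let $\M_k(N)$ consist of the first $N$ $k$-sets in this order; for instance,
\[
\M_3(8)=\{123,\,124,\,134,\,234,\,125,\,135,\,145,\,235\}.
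\]
In 1999, Roberts \cite{Rob} conjectured that $\M_k(N)$ always generates the smallest family. Leck, Roberts and Simpson \cite{LRS} proved this for $k=2$, and proposed the following strengthening.

\begin{conjecture}\label{con_LRS}
Let $0\le w_k\le w_{k+1}\le\cdots$, and let $\A$ be a family of $N$ $k$-sets. Then
\[
\sum_{F\in\langle\A\rangle}w_{|F|}\ \ge\sum_{F\in\langle\M_k(N)\rangle}w_{|F|}.
\]
\end{conjecture}

Write $\mathcal F_{\ge n}$ for the members of a family $\mathcal F$ which have size at least $n$. The weights in Conjecture \ref{con_LRS} are non-negative combinations of threshold functions, so the conjecture says exactly that $\M_k(N)$ minimises $|\langle\A\rangle_{\ge n}|$ for every $n\ge k$. Roberts's conjecture is the case $n=k$, and for this Ran\dj elovi\'c \cite{Ran} obtained the following result.

\begin{theorem}[Ran\dj elovi\'c]\label{thm_old}
If $t$ is sufficiently large in terms of $k$, then every family $\A$ of $\binom tk$ $k$-sets has $|\langle\A\rangle|\ge\sum_{i\ge k}\binom ti$.
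\end{theorem}

He also dealt with values of $N$ very close to $\binom tk$. More recently, Jafari \cite{Jaf} studied general thresholds $n$. For $\binom{n+s-1}k<N\le\binom{n+s}k$, he proved the conjectured bound when $s=1$, when $s=2$ and $k=3$, and when $k\ge3$, $s\ge 2$ and $n>\frac52k^2s$. He improved the last condition by a logarithmic factor for large $k$, and obtained further cases when the ground set is as small as possible. For general $s$, the arguments of \cite{Jaf}, like those of \cite{Ran}, proceed by cutting down the ground set, and need it to be large compared with $k$. We shall give an argument in which the ground set of $\A$ plays no part, and which proves Conjecture \ref{con_LRS} in full.

\begin{theorem}\label{thm_main}
Let $k$ and $N$ be positive integers, and let $\A$ be a family of $N$ $k$-sets. Then for every $n\ge k$,
\[
|\langle\A\rangle_{\ge n}|\ge|\langle\M_k(N)\rangle_{\ge n}|.
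\]
\end{theorem}

In particular Roberts's conjecture is true, and Theorem \ref{thm_old} holds for all $t\ge k$. For the total number of unions, the generating sets need not even have the same size.

\begin{theorem}\label{thm_antichain}
Let $\A$ be an antichain of $N\ge1$ sets, each of size at most $k$. Then $|\langle\A\rangle|\ge|\langle\M_k(N)\rangle|$.
\end{theorem}

Section \ref{sec_defs} sets up our notation for shadows, and states the two classical results on which we rely, the theorems of Kruskal--Katona and Macaulay. In Section \ref{sec_state} we count the unions of $\M_k(N)$ and state Theorem \ref{thm_pairs}, our bound for set-pair systems. Section \ref{sec_proofs} contains the proof of that theorem, and the deduction of Theorems \ref{thm_main} and \ref{thm_antichain} from it. Two lemmas used there concern only the colex order, and we postpone their proofs to Section \ref{sec_exchange}.

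\section{Definitions}\label{sec_defs}
A family is a \emph{down-set} if it contains all subsets of its members. In the \emph{colex order}, $X$ comes before $Y$ if $\max(X\triangle Y)\in Y$; equivalently, sets are ordered by their \emph{values} $\sum_{a\in X}2^{a-1}$. We write $\I_i(x)$ for the first $x$ $i$-sets in colex, where $x\le 1$ if $i=0$.

The \emph{shadow} $\partial\mathcal X$ of a family $\mathcal X$ consists of the sets obtained by deleting one element from a member of $\mathcal X$, and $\partial^j\mathcal X$ is the result of taking shadows $j$ times. We put
\[
\partial_i^j(x)=|\partial^j\I_i(x)|,\qquad \partial_i(x)=\partial_i^1(x).
\]
Thus $\partial_i^0(x)=x$, and $\partial_i^j(x)=0$ for $j>i$. The shadow of an initial segment of colex is again an initial segment, so $\partial_i^j=\partial_{i-j+1}\circ\dots\circ\partial_i$ for $1\le j\le i$. The theorem of Kruskal \cite{Kru} and Katona \cite{Kat} says that these are the smallest possible shadows.

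\begin{theorem}[Kruskal--Katona]\label{thm_KK}
If $\mathcal X$ is a family of $i$-sets, then $|\partial^j\mathcal X|\ge\partial_i^j(|\mathcal X|)$ for all $j\ge0$.\qed
\end{theorem}

Let $\alpha_i(x)$ be the number of sets of $\I_i(x)$ which contain $1$, and let $\beta_i(x)=x-\alpha_i(x)$. Both are non-decreasing in $x$. If we delete the element $1$ and decrease every other element by one, then for $i\ge1$ these two parts of $\I_i(x)$ become $\I_{i-1}(\alpha_i(x))$ and $\I_i(\beta_i(x))$. Also, if $X\in\I_i(x)$ does not contain $1$, then replacing any element of $X$ by $1$ gives another set of $\I_i(x)$. It follows that
\begin{equation}\label{eq_alpha}
\partial_i(\beta_i(x))\le\alpha_i(x)\le\partial_i(x)
\end{equation}
and, sorting the sets of $\partial^j\I_i(x)$ according to whether they contain $1$, that
\begin{equation}\label{eq_split}
\partial_i^j(x)=\partial_{i-1}^j(\alpha_i(x))+\partial_{i-1}^{j-1}(\alpha_i(x))\qquad(i,j\ge1).
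\end{equation}
We shall also use three standard inequalities, whose proofs are short.

\begin{lemma}\label{lem_basics}
Let $i\ge1$ and $j,x,y\ge0$. Then
\begin{enumerate}
\item\label{it_sub} $\partial_i^j(x+y)\le\partial_i^j(x)+\partial_i^j(y)$,
\item\label{it_cone} if $\partial_{i+1}(x)\le y$, then $\partial_{i+1}(x+y)\le y+\partial_i(y)$,
\item\label{it_level} $\partial_i^j(x)\le\partial_{i+1}^j(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For Part \ref{it_sub}, apply Theorem \ref{thm_KK} to the union of copies of $\I_i(x)$ and $\I_i(y)$ on disjoint ground sets. For Part \ref{it_cone}, apply it to $\I_{i+1}(x)\cup\{Y\cup\{n\}:Y\in\I_i(y)\}$, where $n$ is large.

By composition, it is enough to prove Part \ref{it_level} for $j=1$. We use induction on $i+x$, the cases $i=1$ and $x=0$ being trivial. Let $a=\alpha_{i+1}(x)$ and $b=\beta_{i+1}(x)<x$. Then $\partial_i(b)\le\partial_{i+1}(b)\le a$ by induction and \eqref{eq_alpha}. So Part \ref{it_cone}, induction and \eqref{eq_split} give
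\[
\partial_i(x)\le a+\partial_{i-1}(a)\le a+\partial_i(a)=\partial_{i+1}(x).\qedhere
\]
\end{proof}

The function $\alpha_i$ also governs the growth of polynomial ideals. Let $S_i$ be the space of homogeneous polynomials of degree $i$ in $\mathbb R[T_0,\dots,T_k]$, so that $\dim S_i=\binom{k+i}k$. For a subspace $V$ of $S_{i-1}$, let $S_1V$ be the span of the products of members of $V$ with linear forms. We need Macaulay's theorem \cite{Mac} in the following form.

\begin{theorem}[Macaulay]\label{thm_Mac}
Let $i\ge1$. If $V$ has codimension $y$ in $S_{i-1}$, and $S_1V$ has codimension $g$ in $S_i$, then $\alpha_i(g)\le y$.\qed
\end{theorem}

This is trivial for $i=1$. For $i\ge2$ the usual statement \cite[Theorem 4.2.10]{BrHe} is that if $y=\sum_s\binom{a_s}s$ is the $(i-1)$-binomial expansion of $y$, then $g\le\sum_s\binom{a_s+1}{s+1}$. Our form follows because $\alpha_i$ takes the value $y$ at this last sum.

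\section{Shadows of set-pair systems}\label{sec_state}
We first compute the quantity in Theorem \ref{thm_main}. For $j\ge0$, let
\[
u_j(k,N)=|\langle\M_k(N)\rangle_{\ge k+j}|.
\]
All our theorems are trivial for $N=1$. For $N\ge2$, we define integers $t\ge k$, $d$ and $r$ by
\[
N=\binom tk+d,\qquad 1\le d\le\binom t{k-1},\qquad r=t-k,
\]
and we keep this notation for the rest of the paper. Binomial coefficients with a negative lower entry are zero.

\begin{observation}\label{obs_count}
For all $j\ge0$,
\[
u_j(k,N)=\sum_{i\ge j}\left(\binom t{r-i}+\partial_{r+1}^i(d)\right).
\]
\end{observation}
\begin{proof}
The family $\M_k(N)$ consists of the $k$-subsets of $[t]$ and the sets $L\cup\{t+1\}$ for $L\in\mathcal L$, where $\mathcal L$ is made up of the lexicographically first $d$ $(k-1)$-subsets of $[t]$. So its unions are the subsets of $[t]$ of size at least $k$, and the sets $X\cup\{t+1\}$ where $X\subseteq[t]$ contains a member of $\mathcal L$. There are $\binom t{r-i}$ unions of the first kind of size $k+i$. Taking complements in $[t]$ and reversing the order of $[t]$ turns $\mathcal L$ into $\I_{r+1}(d)$, so there are $\partial_{r+1}^i(d)$ of the second kind.
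\end{proof}

A \emph{set-pair system} is a sequence of pairs of sets $(A_p,B_p)$, $p\in[N]$, such that $A_p\cap B_q=\emptyset$ if and only if $p=q$. Bollob\'as \cite{Bol} proved that if $|A_p|\le k$ and $|B_p|\le\ell$ for all $p$, then $N\le\binom{k+\ell}k$. So if the sets $A_p$ are small and numerous, some set $B_p$ must be large. The next theorem says how many subsets the sets $B_p$ must have between them.

\begin{theorem}\label{thm_pairs}
Let $(A_p,B_p)$, $p\in[N]$, be a set-pair system with $|A_p|\le k$ for all $p$, and let $j\ge0$. Then there are at least $u_j(k,N)$ sets $X$ such that, for some $p$, we have $X\subseteq B_p$ and $|B_p\setminus X|\ge j$.
\end{theorem}

We shall see in Lemma \ref{lem_leading} that any family $\A$ of $k$-sets is one side of a set-pair system in which the number of such sets $X$ is at most $|\langle\A\rangle_{\ge k+j}|$. Thus Theorem \ref{thm_pairs} implies Theorem \ref{thm_main}, and taking $\A=\M_k(N)$ shows that it is sharp for all $k$, $N$ and $j$.

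\section{Proofs of the main theorems}\label{sec_proofs}
Until the end of Section \ref{sub_pairs} we fix a set-pair system as in Theorem \ref{thm_pairs}. Let $\D$ be the down-set of all subsets of the sets $B_p$, and let $\D_i$ be the family of $i$-sets in $\D$. We write $f_i=|\D_i|$, and we write $N_i$ and $N_{\le i}$ for the numbers of $p$ with $|B_p|=i$ and with $|B_p|\le i$. If $p\ne q$ then $B_p\not\subseteq B_q$, since $A_q$ meets $B_p$ but not $B_q$. So no $B_p$ lies in the shadow of $\D$, and Theorem \ref{thm_KK} gives
\begin{equation}\label{eq_f}
f_i\ge N_i+\partial_{i+1}(f_{i+1})\qquad(i\ge0).
\end{equation}
The sets counted in Theorem \ref{thm_pairs} are those of the disjoint families $\partial^j\D_i$, so there are at least $\sum_i\partial_i^j(f_i)$ of them.

We shall compare the numbers $f_i$ with the numbers
\[
h_{r+1}=d+\partial_{r+1}(d),\qquad h_i=\binom ti+\partial_{r+1}^{r+2-i}(d)\quad(0\le i\le r),
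\]
and $h_i=0$ for $i>r+1$. What we need to know about them is contained in two lemmas, which are proved in Section \ref{sec_exchange}.

\begin{lemma}\label{lem_target}
We have $\partial_i(h_i)=h_{i-1}$ for $1\le i\le r$, and $\partial_{r+1}^j(h_{r+1})=\partial_{r+1}^j(d)+\partial_{r+1}^{j+1}(d)$ for $j\ge0$.
\end{lemma}

The second lemma says that no shadow can be saved by moving sets from the lower levels up to level $r+1$.

\begin{lemma}\label{lem_exchange}
Let $x_0,\dots,x_{r+1}$ be non-negative integers with $x_i\le h_i$ for $i\le r$ and $\sum_ix_i\ge\sum_ih_i$. Then $\sum_i\partial_i^j(x_i)\ge\sum_i\partial_i^j(h_i)$ for all $j\ge0$.
\end{lemma}

By Lemma \ref{lem_target} and Observation \ref{obs_count},
\[
\sum_i\partial_i^j(h_i)=\partial_{r+1}^j(d)+\partial_{r+1}^{j+1}(d)+\sum_{0\le i\le r-j}h_i=u_j(k,N).
\]
So to prove Theorem \ref{thm_pairs} it is enough to show that
\begin{equation}\label{eq_goal}
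\sum_i\partial_i^j(f_i)\ge\sum_i\partial_i^j(h_i).
\end{equation}
Lemma \ref{lem_target} also gives $h_{r+1}+h_r=N+\partial_{r+1}(h_{r+1})$, and hence
\begin{equation}\label{eq_h}
\sum_{i\ge s}h_i=N+\sum_{i>s}\partial_i(h_i)\qquad(0\le s\le r).
\end{equation}

Here is the plan. It need not be true that $f_i\ge h_i$ for each $i$, but in view of Lemma \ref{lem_exchange} it will suffice that the \emph{surplus}
\[
\Delta_s=\sum_{i\ge s}(f_i-h_i)
\]
is non-negative for a suitable $s$. We prove this by working down from $s=r+1$. On comparing \eqref{eq_f} with \eqref{eq_h}, we see that the obstacle at each step is the presence of sets $B_p$ with fewer than $s$ elements. In Lemmas \ref{lem_sizes} and \ref{lem_top} we use Macaulay's theorem to show that such small sets force a surplus above level $r$. In Lemma \ref{lem_surplus} we show that the shadow of this surplus pays for the small sets, with enough left over to continue at the next level.

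\subsection{The sizes of the sets in a set-pair system}
We attach polynomials to the sets $B_p$ as in the general position proofs of Bollob\'as's theorem, which go back to Lov\'asz \cite{Lov}; see also \cite{BaFr}. Scott and Wilmer \cite{ScWi} compared sets of different sizes in a set-pair system by means of a shadow inequality in the exterior algebra, and Macaulay's theorem plays a similar role here.

For $b\in\mathbb N$, let $\lambda_b=T_0+bT_1+\dots+b^kT_k$. Let $J$ be the ideal generated by the polynomials $\pi_p=\prod_{b\in B_p}\lambda_b$, and put
\[
J_i=J\cap S_i,\qquad z_i=\dim J_i,\qquad y_i=\binom{k+i}k-z_i\qquad(i\ge0).
\]
For $i<0$ we set $z_i=0$.

\begin{lemma}\label{lem_sizes}
We have
\begin{enumerate}
\item\label{it_quot} $\alpha_i(y_i+N_i)\le y_{i-1}$ for $i\ge1$,
\item\label{it_ideal} $z_i\ge N_i+z_{i-1}+\partial_k(z_{i-1})$ for all $i$,
\item\label{it_cumul} $z_i\ge N_{\le i}+\partial_k(z_{i-1})$ for all $i$.
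\end{enumerate}
\end{lemma}
\begin{proof}
Let $\xi_q\in\mathbb R^{k+1}$ be the vector of coefficients of the polynomial $\prod_{a\in A_q}(T-a)$, which has degree at most $k$. Then $\lambda_b(\xi_q)=\prod_{a\in A_q}(b-a)$ vanishes exactly when $b\in A_q$. Hence $\pi_p(\xi_q)\ne0$ if and only if $p=q$.

Let $i\ge1$. The space $J_i$ is spanned by $S_1J_{i-1}$ and the polynomials $\pi_p$ of degree $i$. Every member of $S_1J_{i-1}$ is a combination of multiples of the $\pi_p$ of smaller degree, and so vanishes at $\xi_q$ whenever $|B_q|=i$. Therefore the $\pi_p$ of degree $i$ are linearly independent modulo $S_1J_{i-1}$. So $S_1J_{i-1}$ has codimension $y_i+N_i$ in $S_i$, and Part \ref{it_quot} follows from Theorem \ref{thm_Mac}.

Part \ref{it_ideal} is trivial for $i\le0$. For $i\ge1$, let $z=z_i-N_i$. The $i$-subsets of $[k+i]$ consist of $\I_i(y_i+N_i)$ and $z$ further sets, whose complements in $[k+i]$ form $\I_k(z)$. Counting the further sets which contain $1$, we get
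\[
\beta_k(z)=\binom{k+i-1}k-\alpha_i(y_i+N_i)\ge z_{i-1}.
\]
By \eqref{eq_alpha}, $z=\beta_k(z)+\alpha_k(z)\ge z_{i-1}+\partial_k(z_{i-1})$, which is Part \ref{it_ideal}. Part \ref{it_cumul} follows from Part \ref{it_ideal} by induction on $i$.
\end{proof}

\subsection{Shadows in a fixed ground set}
To use a surplus, we need to know that extra sets bring extra shadow. This is so when the ground set is bounded. For $1\le i\le n$, let $\psi_{n,i}$ be the function on the non-negative integers which agrees with $\partial_i$ on $\{0,\dots,\binom ni\}$ and satisfies
\[
\psi_{n,i}\left(x+\binom ni\right)=\psi_{n,i}(x)+\binom n{i-1}.
\]
This is the total shadow when we fill one copy of the $i$-subsets of $[n]$ after another. It is non-decreasing, and $\psi_{n,i}\ge\partial_i$ by Part \ref{it_sub} of Lemma \ref{lem_basics}. The next lemma is a form of the additivity of colex studied by Clements (see \cite[Chapter 8]{Eng}); we include a proof.

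\begin{lemma}\label{lem_psi}
Let $1\le i\le n$, and write $\psi=\psi_{n,i}$. Then
\begin{enumerate}
\item\label{it_psi_sub} $\psi(x+y)\le\psi(x)+\psi(y)$ for all $x,y\ge0$,
\item\label{it_window} $\psi(x+\partial_{n-i+1}(m))\ge\psi(x)+m$ for all $x\ge0$ and $0\le m\le\binom n{i-1}$,
\item\label{it_merge} if $0\le x_\ell\le\binom n\ell$ for all $\ell\ge i$, then $\sum_{\ell\ge i}\partial_\ell(x_\ell)\ge\psi\big(\sum_{\ell\ge i}x_\ell\big)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P=\binom ni$, $Q=\binom n{i-1}$ and $\kappa=n-i+1$, so that $\partial_\kappa(Q)=P$. For $0\le x\le P$ and $0\le m\le Q$ we have
\begin{equation}\label{eq_dual}
\partial_i(x)+m\le Q\iff x+\partial_\kappa(m)\le P.
\end{equation}
Indeed, by Theorem \ref{thm_KK} the left side says that we can choose $x$ $i$-subsets and $m$ $(i-1)$-subsets of $[n]$ with no containments between them. On taking complements, the right side says the same.

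In Part \ref{it_psi_sub} we may assume that $x,y\le P$, and by Lemma \ref{lem_basics} that $x+y>P$. Let $m=Q-\partial_i(x)$ and $m'=Q-\partial_i(y)$. By Lemma \ref{lem_basics} and \eqref{eq_dual},
\[
\partial_\kappa(m+m')\le\partial_\kappa(m)+\partial_\kappa(m')\le2P-x-y<P.
\]
So $m+m'<Q$, and \eqref{eq_dual} gives $\partial_i(x+y-P)\le Q-m-m'$. Adding $Q$ to both sides proves Part \ref{it_psi_sub}.

For Part \ref{it_window}, let $y=\partial_\kappa(m)\le P$. By Part \ref{it_psi_sub} and \eqref{eq_dual},
\[
\psi(x)+Q=\psi(x+P)\le\psi(x+y)+\partial_i(P-y)\le\psi(x+y)+Q-m.
\]

For Part \ref{it_merge}, it is enough by Part \ref{it_psi_sub} to show that $\partial_\ell(x)\ge\psi(x)$ when $i\le\ell\le n$ and $x\le\binom n\ell$. Write $x=aP+b$ with $0\le b<P$. If $a=0$, this is Part \ref{it_level} of Lemma \ref{lem_basics}. Otherwise $P\le\binom n\ell$, and so
\[
Q=\frac{i}{n-i+1}P\le\frac\ell{n-\ell+1}\binom n\ell=\binom n{\ell-1}.
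\]
Also $\partial_{n-\ell+1}(Q)\le\partial_\kappa(Q)=P$. We may therefore apply Part \ref{it_window} to $\psi_{n,\ell}$, with $m=Q$, a total of $a$ times. This gives
\[
\partial_\ell(x)=\psi_{n,\ell}(x)\ge\partial_\ell(b)+aQ\ge\partial_i(b)+aQ=\psi(x).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm_pairs}}\label{sub_pairs}
Since $d\le\binom t{r+1}$, we have $h_\ell\le\binom{t+1}\ell$ for all $\ell$. Suppose that $f_i>\binom{t+1}i$ for some $i>r$. Then $f_\ell\ge\binom{t+1}\ell$ for every $\ell\le r+1$: this follows from Theorem \ref{thm_KK} if $i\le t+1$, and by looking at a single $i$-set of $\D$ otherwise. In this case \eqref{eq_goal} holds term by term. So from now on we assume that
\begin{equation}\label{eq_narrow}
f_i\le\binom{t+1}i\qquad\text{for all }i>r.
\end{equation}
We begin with the surplus above level $r$.

\begin{lemma}\label{lem_top}
We have $\Delta_{r+1}\ge z_{r-1}+\partial_k(z_{r-1})$.
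\end{lemma}
\begin{proof}
Define $g_i$ for $i>r$ by setting $g_i=0$ when $i>\max_p|B_p|$, and
\[
g_i=N_i+\alpha_{i+1}(g_{i+1})
\]
otherwise. By downward induction, \eqref{eq_alpha} and \eqref{eq_f} give $g_i\le f_i$, while Part \ref{it_quot} of Lemma \ref{lem_sizes} gives $g_i\le N_i+y_i$ and $\alpha_i(g_i)\le y_{i-1}$.

Let $e_i=\beta_i(g_i)$ and $E=\sum_{i>r}e_i$. The sum telescopes, and by Part \ref{it_cumul} of Lemma \ref{lem_sizes},
\begin{align*}
E&=N-N_{\le r}-\alpha_{r+1}(g_{r+1})\ge N-N_{\le r}-y_r\\
&=d+z_r-N_{\le r}\ge d+\partial_k(z_{r-1}).
\end{align*}
By \eqref{eq_narrow} we have $e_i\le\binom ti$, and also $z_{r-1}\le\binom tr$. So Parts \ref{it_merge} and \ref{it_window} of Lemma \ref{lem_psi} give
\[
\sum_{i>r}\partial_i(e_i)\ge\psi_{t,r+1}(E)\ge\psi_{t,r+1}(d+\partial_k(z_{r-1}))\ge\partial_{r+1}(d)+z_{r-1}.
\]
Finally $f_i\ge g_i\ge e_i+\partial_i(e_i)$ by \eqref{eq_alpha}. Adding the last two displayed bounds, we obtain $\sum_{i>r}f_i\ge h_{r+1}+z_{r-1}+\partial_k(z_{r-1})$.
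\end{proof}

The same bound holds at the lower levels, for as long as $f_i$ does not exceed $h_i$.

\begin{lemma}\label{lem_surplus}
Let $0\le s\le r+1$, and suppose that $f_i\le h_i$ for $s\le i\le r$. Then
\[
\Delta_s\ge z_{s-2}+\partial_k(z_{s-2}).
\]
\end{lemma}
\begin{proof}
We use downward induction on $s$, starting from Lemma \ref{lem_top}. Let $s\le r$, and put $m=z_{s-1}+z_{s-2}$. Note that $m\le\sum_{i\le r}\dim S_i=\binom{t+1}r$. By Part \ref{it_cone} of Lemma \ref{lem_basics} (with $x=0$) and Part \ref{it_ideal} of Lemma \ref{lem_sizes},
\[
\partial_{k+1}(z_{s-2})\le z_{s-2}+\partial_k(z_{s-2})\le z_{s-1}.
\]
So we can apply Part \ref{it_cone} of Lemma \ref{lem_basics} again, and with the induction hypothesis we get
\[
\partial_{k+1}(m)\le z_{s-1}+\partial_k(z_{s-1})\le\Delta_{s+1}.
\]

Let $x=h_{r+1}+\sum_{s<i\le r}(h_i-f_i)$, so that $\sum_{i>r}f_i=x+\Delta_{s+1}$. By \eqref{eq_narrow} and Parts \ref{it_merge} and \ref{it_window} of Lemma \ref{lem_psi},
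\[
\sum_{i>r}\partial_i(f_i)\ge\psi_{t+1,r+1}(x+\partial_{k+1}(m))\ge\partial_{r+1}(x)+m.
\]
On the other hand, the sequence $(h_0,\dots,h_s,f_{s+1},\dots,f_r,x)$ satisfies the hypotheses of Lemma \ref{lem_exchange}, so
\[
\partial_{r+1}(x)+\sum_{s<i\le r}\partial_i(f_i)\ge\sum_{i>s}\partial_i(h_i).
\]
We now sum \eqref{eq_f} over $i\ge s$, and use these two inequalities and then \eqref{eq_h}:
\begin{align*}
\sum_{i\ge s}f_i&\ge N-N_{\le s-1}+\sum_{i>s}\partial_i(f_i)\\
&\ge N-N_{\le s-1}+m+\sum_{i>s}\partial_i(h_i)=\sum_{i\ge s}h_i+m-N_{\le s-1}.
\end{align*}
Hence $\Delta_s\ge z_{s-2}+(z_{s-1}-N_{\le s-1})$, and Part \ref{it_cumul} of Lemma \ref{lem_sizes} completes the induction.
\end{proof}

To finish the proof of Theorem \ref{thm_pairs}, let $s\in\{0,\dots,r+1\}$ be minimal such that $f_i\le h_i$ for $s\le i\le r$. If $s\ge1$ then $f_{s-1}>h_{s-1}$, and so by \eqref{eq_f} and Lemma \ref{lem_target} we have $f_i\ge h_i$ for every $i<s$. Let $x=\sum_{i>r}f_i$. By Lemma \ref{lem_surplus} we have $\Delta_s\ge0$, so Lemma \ref{lem_exchange} applies to the sequence
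\[
(x_0,\dots,x_{r+1})=(h_0,\dots,h_{s-1},f_s,\dots,f_r,x).
\]
Here $f_i\ge x_i$ for $i\le r$, while $\sum_{i>r}\partial_i^j(f_i)\ge\partial_{r+1}^j(x)$ by Parts \ref{it_level} and \ref{it_sub} of Lemma \ref{lem_basics}. Therefore
\[
\sum_i\partial_i^j(f_i)\ge\sum_i\partial_i^j(x_i)\ge\sum_i\partial_i^j(h_i),
\]
which is \eqref{eq_goal}.\qed

\subsection{Proofs of Theorems \ref{thm_main} and \ref{thm_antichain}}
It remains to pass from unions to a down-set. Replacing a union-closed family by a monotone one is an idea of Reimer \cite{Rei}. Balla, Bollob\'as and Eccles \cite{BBE} and Eccles \cite{Ecc} combined it with the Kruskal--Katona theorem to bound the sum of the sizes of the sets in such a family. Those papers use compressions, but for our purposes it is quicker to define the down-set in one step.

\begin{lemma}\label{lem_leading}
Let $\A=\{A_1,\dots,A_N\}$ be an antichain. Then there are sets $B_1,\dots,B_N$ such that the pairs $(A_p,B_p)$ form a set-pair system, and an injection $U$ from the family of all subsets of the sets $B_p$ into $\langle\A\rangle$, such that
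\[
|U(X)|\ge|A_p|+|B_p\setminus X|\qquad\text{whenever }X\subseteq B_p.
\]
\end{lemma}
\begin{proof}
For any set $X$, let $U(X)$ be the union of the members of $\A$ which are disjoint from $X$. A member of $\A$ is disjoint from $X$ exactly when it is contained in $U(X)$. So $U(X)=U(Y)$ if and only if $X$ and $Y$ meet the same members of $\A$. Call $X$ \emph{leading} if no set $Y$ before $X$ in colex has $U(Y)=U(X)$. Clearly $U$ is injective on leading sets.

The leading sets form a down-set. Indeed, suppose that $X\subseteq Z$, and that some $Y$ before $X$ has $U(Y)=U(X)$. Then $(Z\setminus X)\cup Y$ meets the same members of $\A$ as $Z$ does, and has a smaller value. So if $X$ is not leading, neither is $Z$.

We have $U\big((\bigcup\A)\setminus A_p\big)=A_p$, so there is a leading set $B_p$ with $U(B_p)=A_p$. The set $A_q$ is disjoint from $B_p$ exactly when $A_q\subseteq A_p$, that is, when $q=p$. Now let $X\subseteq B_p$. Then $X$ is leading and is disjoint from $A_p$, so $U(X)\in\langle\A\rangle$. If we pass from $B_p$ to $X$ by deleting one element at a time, all the sets along the way are leading, so $U$ grows strictly at each step. This gives the stated inequality.
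\end{proof}

Let $\A$ be an antichain of $N$ sets of size at most $k$, and apply Theorem \ref{thm_pairs} to the system given by Lemma \ref{lem_leading}. The case $j=0$ gives $|\langle\A\rangle|\ge u_0(k,N)$, which is Theorem \ref{thm_antichain}. If $\A$ is a family of $k$-sets, then $U$ maps the sets counted in Theorem \ref{thm_pairs} into $\langle\A\rangle_{\ge k+j}$. Hence $|\langle\A\rangle_{\ge k+j}|\ge u_j(k,N)$ for all $j\ge0$, which is Theorem \ref{thm_main}.\qed

\section{Moving sets between levels}\label{sec_exchange}
In this section we prove Lemmas \ref{lem_target} and \ref{lem_exchange}, using nothing from Section \ref{sec_proofs} but the definition of the numbers $h_i$. As in Frankl's proof of the Kruskal--Katona theorem \cite{Fra}, we split each family according to whether its sets contain $1$. For the induction to work we need a class of sequences which includes $(h_i)$ and behaves well under this splitting.

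From here on we identify each set with its value, so that colex is the usual order on the non-negative integers. The sets containing $1$ are the odd ones, and $2X$ is the set obtained by increasing each element of $X$ by one. For a set $X$, let $X^\circ=X\setminus[\ell]$, where $\ell\ge0$ is maximal with $[\ell]\subseteq X$. Then $X^\circ$ is even, and $(2X+1)^\circ=2X^\circ$. The integers from $X^\circ$ to $X$ are all subsets of $X$, so
\begin{equation}\label{eq_intervals}
\text{if }|X|=|Y|\text{ and }X<Y,\text{ then }X^\circ\le X<Y^\circ.
\end{equation}

For a set $v$, let $\bar v$ be $v$ with its largest element removed, with $\bar0=0$. We define
\begin{align*}
c_i(v)&=|\{X:|X|=i,\ X<v\}|,\\
a_i(v)&=|\{X:|X|=i,\ X^\circ\le2\bar v\}|.
\end{align*}
Both of the families counted here are initial segments of colex on $i$-sets, the second by \eqref{eq_intervals}. For $\rho\ge0$, our sequences are
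\[
\hh(\rho,v)=(c_0(v),\dots,c_{\rho-1}(v),a_\rho(v)).
\]
Given a sequence $\xx=(x_0,\dots,x_\rho)$ of non-negative integers with $x_0\le1$, we write
\begin{align*}
|\xx|&=\sum_ix_i, & \alpha\xx&=(\alpha_1(x_1),\dots,\alpha_\rho(x_\rho)),\\
\partial^j(\xx)&=\sum_i\partial_i^j(x_i), & \beta\xx&=(\beta_0(x_0),\dots,\beta_\rho(x_\rho)).
\end{align*}
All sequences are indexed from $0$; in particular the entries of $\alpha\xx$ have indices $0,\dots,\rho-1$. For $\rho\ge1$ we have $|\xx|=|\alpha\xx|+|\beta\xx|$, and \eqref{eq_alpha} and \eqref{eq_split} become
\begin{equation}\label{eq_vector}
|\alpha\xx|\ge\partial^1(\beta\xx),\qquad\partial^j(\xx)=\partial^j(\alpha\xx)+\partial^{j-1}(\alpha\xx)\quad(j\ge1).
\end{equation}

We first see what the splitting does to $\hh(\rho,v)$.

\begin{lemma}\label{lem_halve}
Let $\rho\ge1$, $v\ge0$ and $w=\lfloor v/2\rfloor$. Then
\begin{enumerate}
\item\label{it_odd} $\alpha\hh(\rho,v)=\hh(\rho-1,w)$,
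\item\label{it_even} $c_i(w)\le\beta_i(c_i(v))$ for all $i$, and $a_\rho(w)\le\beta_\rho(a_\rho(v))+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Note that $\bar w=\lfloor\bar v/2\rfloor$. We have $2Y+1<v$ if and only if $Y<w$. Also $(2Y+1)^\circ\le2\bar v$ if and only if $Y^\circ\le\bar v$, and as $Y^\circ$ is even this is equivalent to $Y^\circ\le2\bar w$. This proves Part \ref{it_odd}.

If $Y<w$ then $2Y<v$, which gives the first half of Part \ref{it_even}. Since $(2Y)^\circ=2Y$, the number $\beta_\rho(a_\rho(v))$ counts the $\rho$-sets $Y\le\bar v$. Every set $Y$ counted by $a_\rho(w)$ has $Y^\circ\le\bar v$, and by \eqref{eq_intervals} at most one such set is greater than $\bar v$. This gives the second half.
\end{proof}

Some sets below $v$ are not in the shadow of any set below $v$. The last entry of $\hh(\rho,v)$ is chosen so that its shadow makes up for them.

\begin{lemma}\label{lem_makeup}
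For $\rho\ge1$ and $v\ge0$ we have $\partial^1(\hh(\rho,v))\ge|\hh(\rho-1,v)|$.
\end{lemma}
\begin{proof}
Call a set $Y<v$ \emph{exposed} if $|Y|\le\rho-2$ and no set of size $|Y|+1$ containing $Y$ is less than $v$. Let $K$ be the number of exposed sets. Then
\[
\sum_{i\le\rho-1}\partial_i(c_i(v))=\sum_{i\le\rho-2}c_i(v)-K,
\]
so we must show that $\partial_\rho(a_\rho(v))\ge a_{\rho-1}(v)+K$.

Let $W=2\bar v$, and let $\mathcal X$ be the family of $\rho$-sets $X$ with $X^\circ\le W$. Suppose that $|Y|=\rho-1$ and $Y^\circ\le W$. Adding to $Y$ its least missing element gives a set $X$ with $X^\circ\subseteq Y^\circ$, so $Y\in\partial\mathcal X$. This accounts for $a_{\rho-1}(v)$ sets of $\partial\mathcal X$. It remains to find $K$ sets $Y\in\partial\mathcal X$ with $Y^\circ>W$, and we may assume that $K\ge1$.

For each element $b$ of $v$, let $M_b=[b-1]\cup\{a\in v:a>b\}$. The sets less than $v$ are precisely the subsets of the sets $M_b$, so every exposed set is one of the $M_b$. Take the largest $b$ for which $M_b$ is exposed; then $K\le b$. The set $[b-1]\cup\bar v$ equals $M_b$ if $b=\max v$, and otherwise is obtained from $M_b$ by replacing $\max v$ with $b$. In either case,
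\[
|[b]\cup W|=1+|[b-1]\cup\bar v|=1+|M_b|\le\rho-1.
\]
Let $m$ be minimal such that $X=[m]\cup W$ has size $\rho$. Then $m>b$ and $m\notin W$. We have $X^\circ\subseteq W$, so $X\in\mathcal X$. For each $a\in[b]$, the set $(X\setminus\{a\})^\circ=X\setminus[a]$ contains $m$ and agrees with $W$ above $m$, and so is greater than $W$. This gives $b\ge K$ sets of the required kind.
\end{proof}

We can now prove the general form of Lemma \ref{lem_exchange}.

\begin{lemma}\label{lem_general}
Let $\rho,v\ge0$. Suppose that $\xx=(x_0,\dots,x_\rho)$ has $x_i\le c_i(v)$ for $i<\rho$, and $|\xx|\ge|\hh(\rho,v)|$. Then $\partial^j(\xx)\ge\partial^j(\hh(\rho,v))$ for all $j\ge0$.
\end{lemma}
\begin{proof}
We use induction on $v$, for all $\rho$ at once. Write $\hh=\hh(\rho,v)$. If $v=0$ or $\rho=0$, then each entry of $\xx$ is at least the corresponding entry of $\hh$, and we are done. So let $v,\rho\ge1$, and put $w=\lfloor v/2\rfloor<v$.

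We claim that $|\alpha\xx|\ge|\alpha\hh|$. Suppose not; then $|\beta\xx|\ge|\beta\hh|+1$. Let $\yy$ be obtained from $\beta\xx$ by replacing the entry $\beta_i(x_i)$ with $\min(\beta_i(x_i),c_i(w))$ for each $i<\rho$. For these $i$, Part \ref{it_even} of Lemma \ref{lem_halve} and the assumption $x_i\le c_i(v)$ give
\[
c_i(w)-\min(\beta_i(x_i),c_i(w))\le\beta_i(c_i(v))-\beta_i(x_i).
\]
For the last entry, the same lemma gives
\[
a_\rho(w)-\beta_\rho(x_\rho)\le\beta_\rho(a_\rho(v))-\beta_\rho(x_\rho)+1.
\]
Summing, we find that $|\hh(\rho,w)|-|\yy|\le|\beta\hh|-|\beta\xx|+1\le0$. So the induction hypothesis applies to $\yy$ and $\hh(\rho,w)$. Together with \eqref{eq_vector} and Lemmas \ref{lem_makeup} and \ref{lem_halve}, it gives
\[
|\alpha\xx|\ge\partial^1(\beta\xx)\ge\partial^1(\yy)\ge\partial^1(\hh(\rho,w))\ge|\hh(\rho-1,w)|=|\alpha\hh|.
\]
This contradiction proves the claim.

For $1\le i<\rho$ we have $\alpha_i(x_i)\le\alpha_i(c_i(v))=c_{i-1}(w)$. By the claim, the induction hypothesis therefore applies to $\alpha\xx$ and $\alpha\hh=\hh(\rho-1,w)$, so $\partial^j(\alpha\xx)\ge\partial^j(\alpha\hh)$ for all $j\ge0$. The result for $j\ge1$ now follows from \eqref{eq_vector}, and for $j=0$ it is one of our assumptions.
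\end{proof}

Finally, we show that $(h_0,\dots,h_{r+1})$ is one of the sequences $\hh(\rho,v)$.

\begin{proof}[Proof of Lemmas \ref{lem_target} and \ref{lem_exchange}]
We first note that if $X$ is the last set of $\I_\ell(x)$, then
\begin{equation}\label{eq_before}
c_i(X)=\partial_\ell^{\ell-i}(x)\qquad(0\le i<\ell).
\end{equation}
Indeed, every proper subset of a member of $\I_\ell(x)$ is less than $X$. Conversely, let $Y<X$ with $|Y|<\ell$, and let $b=\max(X\triangle Y)$. Then $Y$ is contained in $M=[b-1]\cup\{a\in X:a>b\}$, and $M<X$. If $|M|\ge\ell$, we can extend $Y$ within $M$ to a member of $\I_\ell(x)$. If not, then $X=M\cup\{b\}$ contains $Y$.

Now let $G\subseteq[t]$ be the last set of $\I_{r+1}(d)$, and let $v=G\cup\{t+1\}$, so that $\bar v=G$. We have $c_0(v)=1=h_0$, and for $1\le i\le r$, by \eqref{eq_before},
\[
c_i(v)=\binom ti+c_{i-1}(G)=\binom ti+\partial_{r+1}^{r+2-i}(d)=h_i.
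\]
By \eqref{eq_intervals}, the sets counted by $a_{r+1}(v)$ are the $(r+1)$-sets up to and including $2G$. Of these, $d$ are even and $c_r(G)=\partial_{r+1}(d)$ are odd. Hence $a_{r+1}(v)=h_{r+1}$, so $\hh(r+1,v)=(h_0,\dots,h_{r+1})$, and Lemma \ref{lem_exchange} is a special case of Lemma \ref{lem_general}.

Applying \eqref{eq_before} to the $(r+2)$-set $v$ shows that $\partial_i(h_i)=h_{i-1}$ for $1\le i\le r$. We have also just seen that $\alpha_{r+1}(h_{r+1})=\partial_{r+1}(d)$. So the formula for $\partial^j_{r+1}(h_{r+1})$ in Lemma \ref{lem_target} follows from \eqref{eq_split} when $j\ge1$, and it is the definition of $h_{r+1}$ when $j=0$.
\end{proof}

\section{Further Work}
Theorem \ref{thm_main} determines the least number of unions, but we have not described all the families which attain it. They need not be isomorphic to $\M_k(N)$; for example, any two $k$-sets generate three unions. It would be interesting to know for which $N$ the extremal family is unique, and whether a family of $\binom tk$ $k$-sets with nearly the least possible number of unions must have most of its members inside a set of about $t$ points.

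One can also prescribe the ground set. The family $\M_k(N)$ uses as few points as possible, and our proof takes no account of how many points are used. What is the least value of $|\langle\A\rangle|$ when $\A$ consists of $N$ $k$-sets whose union has a given larger size?

\end{document}
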